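\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title[Universal sofic and hyperlinear groups]{The number of universal sofic and hyperlinear groups, by counting twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas and Lupini proved that, if the Continuum Hypothesis fails, the finite symmetric groups and the unitary groups each have $2^{2^{\aleph_0}}$ pairwise non-isomorphic metric ultraproducts. Their proofs rest on Shelah's non-structure theory. We give a short proof from textbook facts, consisting of one ultrafilter construction and two cardinal inequalities.
\end{abstract}

\maketitle

\section{Introduction}

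Write $\cc=2^{\aleph_0}$ and $\N=\{0,1,2,\dots\}$. The symmetric group $S_m$ and the unitary group $U_m$ carry the bi-invariant metrics
\[
d(\sigma,\tau)=\frac{|\{i:\sigma(i)\ne\tau(i)\}|}{m},
\qquad
d(u,v)=\frac{\|u-v\|_2}{2\sqrt m},
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $G_n$ be groups with bi-invariant metrics $d_n\le1$, and let $\U$ be a nonprincipal ultrafilter on $\N$. The \emph{metric ultraproduct} $\prod_\U G_n$ is the quotient group of $\prod_nG_n$ in which $x$ and $y$ are identified when
\[
d_\U(x,y):=\lim_{n\to\U}d_n(x(n),y(n))
\]
is zero. We prove the following, which is \cite[Theorem~3.1]{L}.

\begin{theorem}[Thomas, Lupini]
Assume $\cc\ge\aleph_2$, and let $m_n\to\infty$. Then each of the sequences $(S_{m_n})$ and $(U_{m_n})$ has exactly $2^\cc$ metric ultraproducts up to isomorphism of abstract groups.
\end{theorem}

\subsection*{Previous proofs}
Thomas \cite{T} treated the symmetric groups. He used Kassabov's expanders to realize ordinary ultraproducts of finite groups as centralizers. This reduces the problem to the non-structure results of \cite{EHST,KSTT}.

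Lupini \cite{L} treated both families by verifying the order property and applying the results of Farah and Shelah \cite{FS}. Grabowski's deduction of the unitary case, recorded in \cite[\S3]{L}, also relies on \cite{FS}. The method of \cite{FS} constructs $2^\cc$ linear orders distinguished by iterated stationary-set invariants, represents each order as a skeleton-like chain in an ultraproduct, and bounds the number of invariants that one structure can represent. It has three cases, depending on the cofinality of $\cc$.

More recent work \cite{AT1,AT2,AG} gives continuum many different theories of such ultraproducts in ZFC. As there are only $\cc$ theories, this approach cannot give $2^\cc$ groups.

\subsection*{What is new}
We replace the non-structure theory by a count. Let $\nu$ be the number of isomorphism types, and put $\lambda=\max(\nu,\cc)$. We show that, after countably many elements have been named, any subset of $\cc$ can be read off as the limit of a sequence of elements of some ultraproduct. The sequence can have length $\omega_1$ or $\omega_2$, as we please. Length $\omega_2$ gives $2^{\aleph_1}\le\lambda$, and length $\omega_1$ gives $2^\cc\le\lambda\cdot2^{\aleph_1}$. The theorem follows.

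To my knowledge this argument is new. It needs no invariants of linear orders, stationary sets, expanders or continuous logic, and no case distinction on $\cc$. Beyond basic set theory and product measures, we quote two textbook facts.
\begin{itemize}
\item The measure algebra of a probability space (measurable sets modulo null sets) is a complete Boolean algebra \cite[\S322]{F}.
\item Sikorski's extension theorem: a homomorphism from a subalgebra of a Boolean algebra $\mathbb A$ to a complete Boolean algebra extends to $\mathbb A$ \cite[Theorem~5.9]{K}.
\end{itemize}

The ingredients of the count have precedents, though we prove them in full. Lemma~\ref{ind} is classical. Lemma~\ref{ult} is a variant of the Shelah--Dow construction of ultrapowers of $\N$ whose nonstandard part has prescribed coinitiality \cite[\S VI.3]{S}, \cite{D}. Pulling an ultrafilter back from a complete Boolean algebra is a standard device; see for example \cite{MS}. The permutations in Section~\ref{pf} come from the action of $(S_3)^l$ on $3^l$ points used in \cite{L}.

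\section{The ultrafilter}

\begin{lemma}\label{ind}
There are functions $f_\alpha\colon\N\to\N$, for $\alpha<\cc$, such that for any distinct $\alpha_1,\dots,\alpha_r$ and any $k_1,\dots,k_r\in\N$, infinitely many $n$ satisfy $f_{\alpha_i}(n)=k_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose distinct reals $t_\alpha$. List the rational polynomials as $P_0,P_1,\dots$, each infinitely often, and put $f_\alpha(n)=\lfloor|P_n(t_\alpha)|\rfloor$. Some real polynomial takes the value $k_i+\frac12$ at $t_{\alpha_i}$ for every $i$. Approximate its coefficients by rationals.
\end{proof}

Fix these functions from now on.

\begin{lemma}\label{ult}
Let $\kappa\le\cc$ be a regular uncountable cardinal and $p$ a nonprincipal ultrafilter on $\N$. There is a nonprincipal ultrafilter $\U$ on $\N$ such that, for every $F\colon\N^2\to[0,1]$,
\begin{equation}\label{lim}
\lim_{n\to\U}F(f_\alpha(n),n)=\lim_{k\to p}\,\lim_{n\to\U}F(k,n)
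\quad\text{for all sufficiently large }\alpha<\kappa.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a measure algebra.}
Give $k\in\N$ the mass $2^{-k-1}$. Let $\B$ be the measure algebra of the product probability space $\N^\kappa$, and let $\B_\alpha$ be the $\sigma$-subalgebra generated by the coordinates $\beta<\alpha$. A set in the product $\sigma$-algebra depends on only countably many coordinates, so every countable subset of $\B$ lies in some $\B_\alpha$ with $\alpha<\kappa$.

Let $s_{\alpha,k}\in\B$ be the event that coordinate $\alpha$ equals $k$. For fixed $\alpha$, these events partition $1$, have positive measure, and are independent of $\B_\alpha$. For a sequence $e=(e_k)_{k\in\N}$ in $\B$, put
\[
e[\alpha]=\bigvee_k\,(e_k\wedge s_{\alpha,k}).
\]

Define $f\colon\N\to\N^\kappa$ by $f(n)=(f_\alpha(n))_{\alpha<\kappa}$. By Lemma~\ref{ind}, the homomorphism $C\mapsto f^{-1}(C)$ is injective on the algebra of sets $C\subseteq\N^\kappa$ that depend on finitely many coordinates. So sending $f^{-1}(C)$ to the class of $C$ defines a homomorphism from a subalgebra of $\mathcal P(\N)$ to $\B$. Sikorski's theorem extends it to a Boolean homomorphism
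\[
h\colon\mathcal P(\N)\to\B,\qquad\text{with}\quad h(f_\alpha^{-1}(k))=s_{\alpha,k}.
\]

\emph{Step 2: the construction.}
We choose an increasing chain of ultrafilters $\V_\alpha$ of $\B_\alpha$, for $\alpha<\kappa$. Start with $\V_0=\{1\}$, and at a limit stage extend the union of the earlier ones. Given $\V_\alpha$, consider the family
\[
\bigl\{e[\alpha]\ :\ e\in(\B_\alpha)^\N,\ \{k:e_k\in\V_\alpha\}\in p\bigr\}\subseteq\B_{\alpha+1}.
\]
It contains $\V_\alpha$, as constant sequences show. It is closed under finite meets, because $e[\alpha]\wedge e'[\alpha]=(e\wedge e')[\alpha]$. It omits $0$: for $e$ as displayed, some $e_k$ is nonzero, and then $e_k\wedge s_{\alpha,k}\ne0$ by independence. So it extends to an ultrafilter $\V_{\alpha+1}$ of $\B_{\alpha+1}$.

The union $\V=\bigcup_{\alpha<\kappa}\V_\alpha$ is an ultrafilter of $\B$. Hence $\U=h^{-1}(\V)$ is an ultrafilter on $\N$.

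\emph{Step 3: verification.}
Let $L$ be the right side of \eqref{lim}, and let $\varepsilon>0$. Put
\[
E_k=\{n:|F(k,n)-L|<\varepsilon\},\qquad e_k=h(E_k).
\]
By the definition of $L$, the set $\{k:E_k\in\U\}=\{k:e_k\in\V\}$ belongs to $p$. Take any $\alpha$ so large that all the $e_k$ lie in $\B_\alpha$. Since $\V\cap\B_\alpha=\V_\alpha$, Step~2 gives $e[\alpha]\in\V$. The set
\[
E=\{n:|F(f_\alpha(n),n)-L|<\varepsilon\}
\]
agrees with $E_k$ on $f_\alpha^{-1}(k)$, so $h(E)\wedge s_{\alpha,k}=e_k\wedge s_{\alpha,k}$ for each $k$. Taking the join over $k$ in $\B$ gives $h(E)=e[\alpha]$, and therefore $E\in\U$. As $\kappa$ has uncountable cofinality, one lower bound on $\alpha$ works for all of $\varepsilon=1,\frac12,\frac13,\dots$. This proves \eqref{lim}.

Finally, \eqref{lim} for $F(k,n)=2^{-k}$ gives $\lim_{n\to\U}2^{-f_\alpha(n)}=0$ for some $\alpha$. So $\U$ is nonprincipal.
\end{proof}

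\section{Proof of the theorem}\label{pf}

Let $G_n=S_{m_n}$ for all $n$, or $G_n=U_{m_n}$ for all $n$. Let $\nu$ be the number of isomorphism types of the groups $\prod_\U G_n$, and put $\lambda=\max(\nu,\cc)$. There are at most $2^\cc$ ultrafilters on $\N$, so $\nu\le2^\cc$. Since $\cc<2^\cc$, it suffices to prove that $2^\cc\le\lambda$.

\subsection*{Translations and sign changes}
There are elements $a_k$ (for $k\in\N$) and $b_A$ (for $A\subseteq\N$) of $\prod_nG_n$ such that
\begin{equation}\label{ab}
b_Aa_kb_A^{-1}=\begin{cases}a_k&\text{if }k\in A,\\ a_k^{-1}&\text{if }k\notin A,\end{cases}
\qquad\text{and}\qquad d_\U(a_k,a_k^{-1})\ge\tfrac13
\end{equation}
for every nonprincipal $\U$.

To define their $n$th coordinates, take $l$ with $3^l\le m_n<3^{l+1}$. Identify $3^l$ of the $m_n$ points with the vectors $(x_0,\dots,x_{l-1})\in(\mathbb Z/3\mathbb Z)^l$, and keep the other points fixed. Let $a_k(n)$ add $1$ to $x_k$ if $k<l$, and be the identity otherwise. Let $b_A(n)$ negate every $x_k$ with $k\notin A$. The conjugation relations are immediate.

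For fixed $k$ and large $n$ we have $k<l$. Then $a_k(n)$ and its inverse differ at $3^l>m_n/3$ points, which gives the inequality. In the unitary case use the corresponding permutation matrices. A Hamming distance $\delta>\frac13$ then becomes $\sqrt{\delta/2}>\frac13$.

\subsection*{Marked groups}
For $\xi<\cc$ put $A_\xi=f_\xi^{-1}(0)$. Choose one abstract group $H$ from each of the $\nu$ isomorphism types. Each has cardinality at most $\cc^{\aleph_0}=\cc$.

A \emph{marked group} is a pair $M=(H,(u_k)_{k\in\N})$, where $H$ is one of the chosen groups and $u_k\in H$, such that for every $\xi<\cc$ some $v_\xi\in H$ satisfies
\begin{equation}\label{uv}
v_\xi u_kv_\xi^{-1}=\begin{cases}u_k&\text{if }k\in A_\xi,\\ u_k^{-1}&\text{if }k\notin A_\xi.\end{cases}
\end{equation}
There are at most $\nu\cdot\cc^{\aleph_0}=\lambda$ marked groups. For each $M$, fix one such family $(v_\xi)_{\xi<\cc}$ \emph{once and for all}. For $w\in H$ define
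\[
T_M(w)=\{\xi<\cc: w\text{ commutes with }v_\xi\}.
\]
This set depends only on $M$ and $w$.

\begin{claim}
Let $\kappa\in\{\omega_1,\omega_2\}$ and $Z\subseteq\cc$. There are a marked group $M=(H,(u_k))$ and a sequence $(w_\alpha)_{\alpha<\kappa}$ in $H$ such that, for each $\xi<\cc$,
\begin{equation}\label{conv}
\bigl(\xi\in T_M(w_\alpha)\iff\xi\in Z\bigr)\quad\text{for all sufficiently large }\alpha<\kappa.
\end{equation}
\end{claim}

\begin{proof}
By Lemma~\ref{ind}, any finitely many of the sets $A_\xi$ (for $\xi\in Z$) and $\N\setminus A_\xi$ (for $\xi\notin Z$) have infinite intersection. So there is a nonprincipal ultrafilter $p$ such that $A_\xi\in p$ exactly when $\xi\in Z$.

Since $\cc\ge\aleph_2$, Lemma~\ref{ult} applies to $\kappa$ and $p$ and gives an ultrafilter $\U$. Let $\pi\colon\prod_nG_n\to H$ be the quotient map onto $\prod_\U G_n$, followed by an isomorphism onto one of the chosen groups. Thus $\pi(x)=\pi(y)$ if and only if $d_\U(x,y)=0$. Put
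\[
u_k=\pi(a_k),\qquad c_\alpha(n)=a_{f_\alpha(n)}(n),\qquad w_\alpha=\pi(c_\alpha).
\]
The elements $\pi(b_{A_\xi})$ show that $M=(H,(u_k))$ is a marked group.

Fix $\xi<\cc$. Take the element $v_\xi$ that was fixed for $M$, which need not be $\pi(b_{A_\xi})$, and write $v_\xi=\pi(g)$. By \eqref{uv} and \eqref{ab}, the number $d_\U(ga_kg^{-1},a_k)$ is $0$ for $k\in A_\xi$ and at least $\frac13$ for $k\notin A_\xi$. Apply \eqref{lim} to
\[
F(k,n)=d_n\bigl(g(n)a_k(n)g(n)^{-1},\,a_k(n)\bigr).
\]
For all sufficiently large $\alpha$ we obtain
\[
d_\U(gc_\alpha g^{-1},c_\alpha)=\lim_{k\to p}d_\U(ga_kg^{-1},a_k).
\]
The left side vanishes exactly when $\xi\in T_M(w_\alpha)$. The right side vanishes exactly when $A_\xi\in p$, that is, when $\xi\in Z$.
\end{proof}

\subsection*{The first count}
Let $Z\subseteq\omega_1$, and apply the Claim with $\kappa=\omega_2$. Any $\aleph_1$ ordinals below $\omega_2$ are bounded in $\omega_2$. So for a single $\alpha$, the equivalence in \eqref{conv} holds for all $\xi<\omega_1$; that is, $Z=T_M(w_\alpha)\cap\omega_1$. Thus every subset of $\omega_1$ is determined by a marked group and one of its elements. Hence
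\[
2^{\aleph_1}\le\lambda\cdot\cc=\lambda.
\]

\subsection*{The second count}
Let $Z\subseteq\cc$, and apply the Claim with $\kappa=\omega_1$. By \eqref{conv}, $Z$ consists of those $\xi$ that lie in $T_M(w_\alpha)$ for all sufficiently large $\alpha$. Thus every subset of $\cc$ is determined by a marked group and an $\omega_1$-sequence of its elements. With the first count, this gives
\[
2^\cc\le\lambda\cdot\cc^{\aleph_1}=\lambda\cdot2^{\aleph_1}=\lambda.
\]
The theorem is proved.\qed

\section{Scope of the argument}

The proof uses only that $|G_n|\le\cc$ and that \eqref{ab} holds, with any positive constant in place of $\frac13$. It therefore applies to $\mathrm{GL}_{m_n}(\mathbb C)$ with the normalized rank metric, where the same permutation matrices give the constant $\frac29$. This recovers the count of universal linear sofic groups in \cite{AP}.

In model-theoretic terms, \eqref{ab} is an instance of the independence property, which is stronger than the order property used in \cite{L}. This is what allows arbitrary subsets of $\cc$ to be coded directly. We do not claim a new proof of the Farah--Shelah theorem for arbitrary unstable structures.

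\end{document}
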